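# The structure of extremal families for the Kruskal–Katona theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a unique normal form for the families attaining equality in the Kruskal–Katona theorem, for every cardinality and for shadows of every order. Its only non-colex ingredients are a *core* hypergraph and some deleted sets, and we bound the size of the core sharply. For a set of cardinalities of density one we describe all extremal families explicitly. We also determine asymptotically the largest distance of an extremal family from colex, and the logarithm of the number of extremal families up to isomorphism.

## 1. Introduction

Fix $1\le \ell<k$ and put $t=k-\ell$. For a finite nonempty family $F$ of $k$-sets, let $\partial_dF$ be the family of $d$-subsets of its members. Call $F$ **$\ell$-extremal** if it minimizes $|\partial_\ell F|$ among families of its size, and **extremal** if this holds for $\ell=k-1$. A **colex family** is an isomorphic copy of an initial segment of the colex order. We treat $\binom ai$ as a polynomial in $a$, equal to zero for $i<0$.

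The position of $\{c_1>\dots>c_r\}$ in the colex order is
$$\rho(c_1,\dots,c_r)=1+\sum_{d=1}^r\binom{c_d-1}{r-d+1}.$$
Throughout, $m=|F|$ and $\{c_1>\dots>c_k\}$ is the $m$-th $k$-set. The Kruskal–Katona theorem [1, 2] says that the minimum of $|\partial_dF|$ is $\rho(c_1,\dots,c_d)$. Put
$$\mu=\rho(c_1,\dots,c_\ell),\qquad g_d=c_{d-1}-c_d-1\quad(2\le d\le k).$$
Let $m+\sigma$ be the length of the longest initial segment whose $\ell$-shadow has size $\mu$, and put
$$\gamma=\Big\lfloor \sigma\Big/\tbinom{c_\ell-1}{t-1}\Big\rfloor .$$
Then $0\le\gamma<c_1$. For $\ell=k-1$ we simply have $\gamma=\sigma=g_k$.

### Previous results

Füredi and Griggs [3] and Mörs [4] proved that the extremal family is unique when $g_k=0$. These cardinalities have density zero. In general, every $m$-element subfamily of a colex family of size $m+g_k$ is extremal [3]; call such families **standard**. Füredi and Griggs asked for a characterization of all extremal families.

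Serra and Vena [5, Theorem 3] gave a recursive characterization, in terms of the extremality of the link and the deletion of a vertex. Their sequel [6] contains the strongest results I know of:

* a numerical test for extremality, computed from the sizes of all shadows or from the minimal non-faces;
* the $O_k(\log\log c_1)$-th iterated shadow of an extremal family is colex, and for almost all $m$ the fourth is (their Theorem 7; the accompanying text says the third);
* an algorithm deciding, for $i\ge2$, whether the $i$-th iterated shadow can be the last non-colex one;
* every family is an induced subfamily of an extremal family;
* the number of isomorphism classes grows strictly with $g_k$, together with asymptotic results on labelled families.

The stability theorems in [7, 8] compare a family with a complete hypergraph. Here we compare it with arbitrary colex segments.

### New results

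A **clutter** is a finite family of nonempty finite sets, none containing another. Let $I_r(H,V)$ be the family of $r$-subsets of $V$ containing no member of $H$. Put $y=1-x$ and
$$q_H(x)=\sum_{G\subseteq H}(-1)^{|G|}x^{|\bigcup G|}.$$
This is the probability that a random set, containing each vertex independently with probability $x$, contains no member of $H$. Define integers $w_d=w_d(H)$ by the formal identity
$$q_H=\sum_{d\ge1}x^{d-1}y^{w_d+1},\quad\text{that is,}\quad w_d=-[x^d]q_H+\sum_{a=1}^{d-1}(-1)^{d-a+1}\binom{w_a+1}{d-a+1}.\tag{1}$$
If $H$ is a graph, this gives $w_1=0$, $w_2=|H|$ and
$$w_3=|H|+\#\{\text{pairs of disjoint edges}\}+\#\{\text{triangles}\}.\tag{2}$$

An **$\ell$-template** consists of an integer $0\le j<\ell$, integers $n_1>\dots>n_{j+1}=N\ge1$, and a clutter $H$ on $[N]$, called its **core**. If $j=\ell-1$, then $H=\emptyset$. Otherwise $H$ is nonempty, its members have sizes in $[2,\ell-j]$, and no vertex lies in all of them. Writing $A\vee\mathcal B=\{A\cup B:B\in\mathcal B\}$, the family of the template is
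$$T=\bigcup_{i=1}^{j}\Big(\{n_1,\dots,n_{i-1}\}\vee\tbinom{[n_i-1]}{k-i+1}\Big)\ \cup\ \Big(\{n_1,\dots,n_j\}\vee I_{k-j}(H,[N])\Big).$$

**Theorem 1 (normal form).**

**(a)** A family $F$ is $\ell$-extremal if and only if it is isomorphic to $T\setminus R$ for an $\ell$-template and a subfamily $R\subseteq T$ with
$$N\ge k-j+w_{\ell-j}(H),\qquad |R|\le\sum_{d=\ell-j+1}^{k-j}\binom{N-d-w_d(H)}{k-j+1-d}.\tag{3}$$
The family $F$ determines $j$, the $n_i$, and $H$ up to isomorphism. The core is empty exactly when $\partial_\ell F$ is colex.

**(b)** In this representation $n_i=c_i$ and $|R|\le\sigma$. If $H\neq\emptyset$, then $\gamma\ge1$ and
$$|H|\le g_{j+2}+\dots+g_\ell\le\gamma+2 .$$

For $\ell=k-1$, condition (3) reduces to $|R|\le N-(k-j)-w_{k-j}(H)$, which is a form of the numerical test in [6]. The normal form, the extension to all $\ell$, and above all part (b) are new. The bound $\gamma+2$ involves neither $k$ nor the size of the ground set, and the proof of Theorem 4(a) shows that it is attained.

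**Theorem 2 (every cardinality).** For every $\ell$-extremal family $F$ there is a collection $X$ of at most $8\sqrt\gamma$ sets such that:

* $\partial_\ell F$ is obtained from a colex family by deleting all sets containing a member of $X$;
* $F$ is obtained from a colex family by deleting all sets containing a member of $X$, and at most $\sigma$ further sets.

The order $\sqrt\gamma$ is best possible.

**Theorem 3 (almost every cardinality).** Let $\ell\ge2$. Suppose that $g_\ell\ge3\sqrt\gamma+2$ and, if $\ell\ge3$, that $g_{\ell-1}\ge3\sqrt\gamma+2$. For fixed $k$, this holds for a set of $m$ of density one. Let $s$ be the largest integer with
$$s\le (g_\ell-1)/2\qquad\text{and}\qquad s(g_\ell-1-s)\le\gamma .$$
Up to isomorphism, the $\ell$-extremal families of size $m$ are exactly those obtainable as follows:

> Take the first $\mu+s$ sets of size $\ell$ in colex order and delete $s$ of them. Then choose $m$ sets of size $k$ all of whose $\ell$-subsets remain.

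Each of these families has a colex $(\ell-1)$-shadow. For $\ell=k-1$, no smaller value of $s$ works, and the set of $m$ with $s=i$ has density $\frac1{(i+1)(i+2)}$.

So for almost all $m$, already the *second* iterated shadow of every extremal family is colex. This is optimal, since the corresponding statement for the first shadow holds with density exactly $1/2$.

**Theorem 4.** Fix $k\ge3$ and let $\ell=k-1$.

**(a)** A non-standard extremal family of size $m$ exists if and only if $g_{k-1},g_k\ge1$ and
$$2\le g_i+\dots+g_{k-1}\le g_k+2\quad\text{for some }2\le i\le k-1.$$

**(b)** Let $\operatorname{dist}(F)$ be the minimum of $|F\setminus C|$ over colex families $C$ with $|C|=|F|$. As $n\to\infty$, its maximum over extremal families on $n$ vertices is
$$\Big(\frac{2}{(k-2)!}+o(1)\Big)\Big(\frac n2\Big)^{2^{2-k}}n^{k-2}.$$

**(c)** If $g=g_k\ge3$, the number of isomorphism classes of extremal families of size $m$ is
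$$\exp\big((k-1)g\log g+O_k(g\log\log g)\big),$$
uniformly in $m$.

Besides Kruskal–Katona, the proofs use one published result: *the shadow of an extremal family is extremal* [3, Theorem 2.1].

## 2. A positive expansion

For a clutter $H$, let $H_{\le d}$ consist of its members of size at most $d$. Put
$$h_d=|H_{\le d}|,\qquad e_d=h_d-h_{d-1},\qquad w_0=0,\qquad \varphi_d=w_d-w_{d-1}-e_d .$$
By (1), $w_d$ depends only on $H_{\le d}$, and $\varphi_d$ depends only on $H_{\le d-1}$.

If $H$ is a clutter on an $n$-set $V$, then $q_H=\sum_r|I_r(H,V)|x^ry^{n-r}$. Hence the linear map
$$\Lambda_r(f)=[z^r]\,(1+z)^nf\big(z/(1+z)\big)$$
sends $q_H$ to $|I_r(H,V)|$. It sends $x^ay^b$ to $\binom{n-a-b}{r-a}$. Applying it to (1) gives
$$|I_r(H,V)|=\rho(\alpha_1,\dots,\alpha_r),\qquad\text{where }\alpha_d=n+1-d-w_d.\tag{4}$$

Order the members $E_0,E_1,\dots$ of $H$ by nondecreasing size, breaking ties arbitrarily. Let $J_i$ be the list of differences $E_a\setminus E_i$ with $a<i$. The **defect** $\delta_i$ of $E_i$ is $i$ minus the number of distinct singletons in $J_i$. Equivalently, it is the least number of earlier members that must be discarded for the remaining differences to be distinct singletons. Therefore:

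* **(D1)** $\delta_i$ is at least the number of $a<i$ with $|E_a\setminus E_i|\ge2$.
* **(D2)** If $D$ earlier members share a vertex outside $E_i$, then $\delta_i\ge D-1$.

Let $\beta_d$ be the sum of the defects of the members of size $d$.

Call a monomial $x^ay^b$ a **token** of level $a$. To **raise** it to an exponent $u\ge b$ is to apply the identity
$$x^ay^b=x^ay^u+x^{a+1}(y^b+\dots+y^{u-1}).$$
The construction in the next lemma is a generating-function version of the hypotenusal process of Serra and Vena [6].

**Lemma 5.** For every $d\ge0$ we have $w_d\ge h_d$ and
$$q_{H_{\le d}}=\sum_{a=1}^dx^{a-1}y^{w_a+1}+x^dy^{w_d}-S_d,\tag{5}$$
where $S_d$ is a sum of tokens $x^ay^b$ with $a>d$ and $0\le b<w_d$, repetitions allowed. Exactly $\varphi_{d+1}$ of them have level $d+1$. For $d\ge1$,
$$\varphi_{d+1}\ \ge\ \beta_d+e_d(w_d-h_d)+\binom{\varphi_d+1}2+\sum_{x^dy^b\text{ in }S_{d-1}}(w_{d-1}-1-b),\tag{6}$$
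and every term on the right is nonnegative.

*Proof.* For any list $J$ of $i$ sets, $q_J$ is a sum of tokens with $b\le i$. This is clear if $J$ is empty or contains $\emptyset$. Otherwise choose a vertex $v$ of one of the sets and apply induction to $q_J=xq_{J'}+yq_{J''}$. Here $J'$ has $v$ erased from every set, and $J''$ omits the sets containing $v$.

The sets in $J_i$ are nonempty, so exactly one token of $q_{J_i}$ has level $0$. Raise it to exponent $i$. Then $q_{J_i}$ equals $y^i$ plus tokens of positive level with $b\le i$. Since $[x]q_{J_i}=\delta_i-i$, exactly $\delta_i$ of these have level $1$.

We now induct on $d$, starting from $S_0=0$. Considering the first member contained in the random set gives
$$q_{H_{\le d}}=q_{H_{\le d-1}}-\sum_{|E_i|=d}x^dq_{J_i}.$$
Suppose $S_{d-1}$ has $f$ tokens of level $d$, and put $w=w_{d-1}+f+e_d\ge h_d$. Raise these tokens to the exponents $w_{d-1},\dots,w_{d-1}+f-1$. Raise each new token $x^dy^i$, where $h_{d-1}\le i<h_d$, to the exponent $i+w-h_d$. The level-$d$ tokens now have exponents $w_{d-1},\dots,w-1$, once each, and
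$$x^{d-1}y^{w_{d-1}}-\sum_{u=w_{d-1}}^{w-1}x^dy^u=x^{d-1}y^{w+1}+x^dy^w .$$
All other tokens have level greater than $d$ and exponent less than $w$. Let $S_d$ be their sum. Comparing with (1) modulo $x^{d+1}$ gives $w=w_d$, and hence $f=\varphi_d$. This proves (5) and identifies the number of lowest-level tokens at every step.

Finally, the expansions of the $q_{J_i}$ supply $\beta_d$ tokens of level $d+1$. Raising the new tokens supplies $e_d(w_d-h_d)$ more, and raising the old ones supplies the last two terms of (6). ∎

In particular $\varphi_d\ge0$, so the numbers $\alpha_d$ strictly decrease.

## 3. The core inequality

The key step is an estimate of Hilton–Milner type; compare [4, 8].

**Lemma 6.** Let $H$ be a nonempty clutter whose members have sizes in $[2,r]$ and have no common vertex. Then
$$\varphi_{r+1}\ge\max\{1,\,w_r-2\}.$$

*Proof.* Let $d$ be least such that $H_{\le d}$ is nonempty and has no common vertex. Then $e_d\ge1$ and $h:=h_d\ge2$. Among the vertices lying in every member of $H_{\le d-1}$ (all vertices, if that clutter is empty), choose $v$ of largest degree $D$ in $H_{\le d}$. Then $1\le D<h$. Order $H_{\le d}$ by size with the members containing $v$ first. This is possible because all the others have size $d$.

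Suppose $D\ge2$. By (D2), $\beta_d\ge(D-1)(h-D)\ge h-2$. Every set in $J_D$ contains $v$, so splitting first at $v$ makes $y$ the level-zero token of $q_{J_D}$. Raising it to $y^D$ produces a token $xy$.

Suppose $D=1$. Then $h_{d-1}\le1$, and by the choice of $v$ the set $E_0$ is disjoint from all other members of $H_{\le d}$. By (D1), $\beta_d\ge h-1$. Also $q_{J_1}=1-x^{|E_0|}=y+xy+\dots+x^{|E_0|-1}y$.

In both cases we can construct $S_d$ so that it contains $x^{d+1}y$, and (6) gives
$$\varphi_{d+1}\ge h-2+(w_d-h)=w_d-2 .$$

Now let $a>d$, and suppose that $S_{a-1}$ contains $x^ay$. This token is raised to an exponent at least $w_{a-1}\ge2$, so $S_a$ contains $x^{a+1}y$. Moreover $w_a-h_a\ge\varphi_a\ge1$. Thus (6) gives
$$\varphi_{a+1}\ge e_a+\varphi_a+(w_{a-1}-2)=w_a-2 .$$
By induction, $\varphi_{r+1}\ge w_r-2$, and the token $x^{r+1}y$ shows that $\varphi_{r+1}\ge1$. ∎

## 4. Proof of Theorem 1

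To a template associate the clutter $M$ on $[n_1]$ with members
$$\{n_1,\dots,n_i,p\}\quad(1\le i\le j,\ n_{i+1}<p<n_i),\qquad \{n_1,\dots,n_j\}\cup E\quad(E\in H).$$
Put $u_i=n_1-n_i-(i-1)$. Classifying sets by the first of $n_1,\dots,n_j$ that they miss, we obtain $T=I_k(M,[n_1])$ and
$$q_M=\sum_{i=1}^jx^{i-1}y^{u_i+1}+x^jy^{u_{j+1}}q_H .$$
Consequently the parameters of $M$ satisfy
$$\begin{aligned}
\alpha_i&=n_i, &\varphi_i(M)&=0 &&(i\le j+1),\\
\alpha_{j+d}&=N+1-d-w_d(H), &\varphi_{j+d}(M)&=\varphi_d(H) &&(d\ge1).
\end{aligned}\tag{7}$$

**Lemma 7.** Let $M$ be a clutter on $V$ with member sizes in $[2,\ell]$, and suppose $|V|\ge\ell+|M|$. Then $(V,M)$ is isomorphic to the clutter of an $\ell$-template. The template is unique up to isomorphism of its core.

*Proof.* If $\ell=1$, or if $M$ is nonempty with no common vertex, we must take $j=0$ and $H=M$.

Otherwise $j\ge1$, and the label $n_1=|V|$ must go to a vertex $v$ lying in every member. Any two such vertices are interchanged by an automorphism. The labels strictly between $n_2$ and $n_1$ must go to $P=\{p:\{v,p\}\in M\}$. The members of size at least $3$ avoid $P$. Erasing $v$ from them gives a clutter on $V\setminus(P\cup\{v\})$ that satisfies the hypotheses with $\ell-1$ in place of $\ell$. Apply induction. ∎

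**A counting bound.** Let $M$ be any clutter on an $n$-set $V$ with member sizes at most $\ell$, and suppose $\alpha_\ell>t$. Put
$$m_0=\sum_{d=1}^{\ell}\binom{\alpha_d-1}{k-d+1},\qquad B=\sum_{d=\ell+1}^k\binom{\alpha_d-1}{k-d+1}.$$
The $k$-sets whose $\ell$ largest elements are $\alpha_1,\dots,\alpha_\ell$ occupy the colex positions $m_0+1,\dots,m_0+\binom{\alpha_\ell-1}t$.

Apply $\Lambda_k$ to (5) with $d=\ell$. Tokens of level above $k$ contribute zero. A token $x^ay^b$ of $S_\ell$ with $a\le k$ has $n-a-b\ge\alpha_\ell+\ell-a>0$. Its image is therefore nonnegative, and is at least $\binom{\alpha_\ell-1}{t-1}$ if $a=\ell+1$. Together with (4), this gives
$$m_0+1+B=|I_k(M,V)|\le m_0+\binom{\alpha_\ell-1}t-\varphi_{\ell+1}\binom{\alpha_\ell-1}{t-1}.\tag{8}$$
For the clutter of a template, (7) shows that (3) says exactly that $\alpha_\ell>t$ and $|R|\le B$.

**Sufficiency.** Let $F=T\setminus R$ satisfy (3). By (8), $m_0<m\le m_0+\binom{\alpha_\ell-1}t$, so $c_d=\alpha_d$ for $d\le\ell$. For these $d$, the shadow $\partial_dF$ lies in $I_d(M,[n_1])$, which has size $\rho(c_1,\dots,c_d)$ by (4). Kruskal–Katona forces $\partial_dF=I_d(M,[n_1])$. Thus $F$ is $\ell$-extremal, and $\partial_\ell F$ determines $[n_1]$ and $M$.

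**Necessity.** Let $F$ be $\ell$-extremal with support $V$. The family $\partial_{\ell+1}F$ has at least $\rho(c_1,\dots,c_{\ell+1})$ members and a shadow of size $\mu$, so it is extremal. By [3, Theorem 2.1],
$$|\partial_dF|=\rho(c_1,\dots,c_d)\qquad(d\le\ell).$$
Let $M$ consist of the *minimal non-faces* of size at most $\ell$, a non-face being a subset of $V$ contained in no member of $F$. Then $\partial_dF=I_d(M,V)$ for $d\le \ell$. Comparing with (4) for $d=1,2,\dots,\ell$ in turn gives $\alpha_d=c_d$.

In particular $\alpha_\ell>t$ and $|V|\ge\ell+w_\ell\ge\ell+|M|$. So Lemma 7 supplies a unique template. We have $F\subseteq T$ and $m>m_0$, so $R=T\setminus F$ has at most $B$ members. This proves (3).

The template with empty core and $n_i=c_i$ gives the initial segment of length $m+\sigma$. Since $\partial_\ell F$ determines the template, $\partial_\ell F$ is colex exactly when $H=\emptyset$.

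**Part (b).** By (7), $n_i=c_i$. Since $m+\sigma=m_0+\binom{c_\ell-1}t$, inequality (8) gives $|R|\le\sigma$ and
$$\varphi_{\ell+1}(M)\le\gamma.\tag{9}$$
By Lemma 5 and (7),
$$|H|\le w_{\ell-j}(H)=g_{j+2}+\dots+g_\ell,\qquad \varphi_{\ell-j+1}(H)\le\gamma.$$
Lemma 6 completes the proof. ∎

When $\ell=k-1$ and a template has $\alpha_d=c_d$ for all $d\le\ell$, formula (4) gives
$$|T|=m+g_k-\varphi_k(M).\tag{10}$$
If also $\varphi_k(M)\le g_k$, then $T$ has $m$-element subfamilies, and each of them is extremal with this template.

## 5. Proofs of Theorems 2 and 3

Call a clutter **nested** if its members can be written $E_i=K_i\sqcup\{p_i\}$, where $K_0\subseteq K_1\subseteq\cdots$ and each $p_i$ lies in no other member. Such configurations also arise in the classification of squarefree Gotzmann ideals [9]. Subclutters of nested clutters are nested. The clutter of a template becomes nested when the members coming from its core are removed.

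**Lemma 8.** Let $L$ be a nested clutter on $V$.

**(i)** Each $I_r(L,V)$ is a colex family, possibly empty.

**(ii)** Suppose the differences $A\setminus K$, for $A\in L$, are distinct singletons. Then every clutter obtained from $L$ by adding sets of the form $K\sqcup\{p\}$ is nested.

*Proof.* We may assume $L\ne\emptyset$. Let $E$ be its last member.

(i) Label $V$ from the top downwards in the order $K_0,\ p_0,\ K_1\setminus K_0,\ p_1,\dots$. A set contains a member of $L$ exactly when its intersection with $\bigcup L$ is at least $E$ in colex order. The $r$-sets with this property form a final segment.

(ii) In the enlarged clutter, each member has exactly one vertex outside $K$, and this vertex lies in no other member. If $E_i\in L\setminus\{E\}$, that vertex is $p_i$, because $K_i\subseteq E$. Hence $E_i\cap K=K_i\subseteq E\cap K\subseteq K$, so the intersections with $K$ form a chain. ∎

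Let $F$ be $\ell$-extremal, and let $M$ be as in Section 4. If $\gamma=0$ or $\ell=1$, then $M$ is nested by Theorem 1, and the structural assertions of both theorems are immediate. So assume $\gamma\ge1$ and $\ell\ge2$. By (6) and (9), in every ordering by size,
$$\beta_\ell\le\gamma\qquad\text{and}\qquad\varphi_\ell\le\sqrt{2\gamma}.\tag{11}$$
Put $L=M_{\le\ell-1}$. By Lemma 7, $L$ is the clutter of an $(\ell-1)$-template. If its core $H'$ is nonempty, then $\ell\ge3$, and Lemma 6 and (7) give
$$\max\{|H'|,\,g_{\ell-1}\}\le\varphi_\ell+2\le\sqrt{2\gamma}+2.\tag{12}$$

**Lemma 9.** Suppose $e:=e_\ell(M)\ge3\sqrt\gamma+1$. Let $s$ be the largest integer with $s\le(e-1)/2$ and $s(e-1-s)\le\gamma$. Then $s\le\frac23\sqrt\gamma$, and some $(\ell-1)$-set $K$ lies in at least $e-s$ of the $\ell$-element members of $M$.

*Proof.* The first assertion follows from $s(e-1)/2\le\gamma$.

Suppose a set lies in exactly $D$ of the $\ell$-element members. Placing these first among the $\ell$-element members, (D2) and (11) give $(D-1)(e-D)\le\gamma$. Thus either $D\ge e-s$, in which case we call the set *heavy*, or $D\le s+1$.

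The empty set is heavy. Take a maximal heavy set $K$, lying in $D$ members. Since $D>1$, we have $|K|\le\ell-1$.

Suppose $|K|\le\ell-2$. Each of these $D$ members contains two vertices $u,v\notin K$. Neither $K\cup\{u\}$ nor $K\cup\{v\}$ is heavy, so at least $D-1-2s$ of the others miss both $u$ and $v$. By (D1),
$$\beta_\ell\ge\tfrac12D(D-1-2s)\ge\tfrac12\cdot\tfrac73\sqrt\gamma\cdot\sqrt\gamma>\gamma,$$
contradicting (11). ∎

When Lemma 9 applies, call the $\ell$-element members containing $K$ the **star**. It has $D\ge\frac73\sqrt\gamma+1$ members.

### Proof of Theorem 2

We have $\partial_\ell F=I_\ell(M,V)$, $F\subseteq I_k(M,V)$ and $|I_k(M,V)\setminus F|\le\sigma$. By Lemma 8(i), it suffices to make $M$ nested by deleting at most $8\sqrt\gamma$ members.

First make $L$ nested. By (12), this takes at most $\sqrt{2\gamma}+2$ deletions. If $e_\ell<3\sqrt\gamma+1$, delete all the $\ell$-element members as well, and we are done.

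Otherwise apply Lemma 9, and delete the at most $\frac23\sqrt\gamma$ members of size $\ell$ outside the star. By (11), some two star members $E=K\cup\{p\}$ and $E'=K\cup\{p'\}$ have defects summing to at most $2\gamma/D\le\sqrt\gamma$. After at most that many further deletions from $L$, the differences $A\setminus E$ over the surviving $A\in L$ are distinct singletons, and so are the differences $A\setminus E'$.

The second property shows that at most one survivor contains $p$; delete it. Now the differences $A\setminus K=A\setminus E$ are distinct singletons, so Lemma 8(ii) applies. We have made fewer than $8\sqrt\gamma$ deletions.

For sharpness, take $k=3$, $\ell=2$, $j=0$, $R=\emptyset$, $N$ large, and let $H$ be a matching with $a\ge2$ edges. By (2) and (10), $\gamma=\binom a2$. The pairs missing from a colex graph share a vertex, so $X$ must contain at least $a-1$ of the matching edges. ∎

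### Proof of Theorem 3

Every family obtained by the stated construction has $|\partial_\ell F|\le\mu$, so it is $\ell$-extremal.

Conversely, let $F$ be $\ell$-extremal. The hypothesis and (12) show that $L$ has empty core. Hence $L$ is nested and $\partial_{\ell-1}F$ is colex. Also $\varphi_d=0$ and $e_d=g_d$ for $2\le d\le\ell$. So Lemma 9 applies, with the same $s$ as in the theorem.

There is an $(\ell-2)$-set $K'$ such that each member of $L$ consists of a subset of $K'$ and one private vertex outside $K'$. If $\ell\ge3$, then $g_{\ell-1}$ members of $L$ contain all of $K'$.

Suppose some $v\in K'$ is not in $K$. At least $D-1$ star members miss $v$, so (D2) gives
$$\beta_\ell\ge(D-1)(g_{\ell-1}-1)>\gamma,$$
a contradiction. Thus $K'\subseteq K$. None of the private vertices lies in $K$, because $M$ is a clutter. By Lemma 8(ii), $L$ together with the star is nested.

Therefore $\partial_\ell F$ is a colex family with $s_0\le s$ sets deleted. Lengthening that segment by $s-s_0$ sets and deleting these too gives the required form.

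*Optimality.* Let $\ell=k-1$, $g=g_\ell$ and $s\ge1$. Take $j=k-3$ and $n_i=c_i$. Let $H$ be the graph in which $u$ is joined to $v$ and to $g-1-s$ other vertices, and $v$ is joined to $s$ of those vertices. It has $g$ edges, $s$ triangles, $s(g-2-s)$ pairs of disjoint edges, and maximum degree $g-s$. By (2) and (7), $\varphi_k(M)=s(g-1-s)\le g_k$. So (10) gives an extremal family $F$ of size $m$ with this core.

Suppose $\partial_\ell F$ lies in a colex family $C$ of size $\mu+s'$, where $s'<s$. The corresponding initial segment ends at $\{c_1,\dots,c_{\ell-1},c_\ell+s'\}$. Comparing sizes gives $\partial_{\ell-1}C=\partial_{\ell-1}F$. Now $C$ has $g-s'$ minimal non-faces of size $\ell$ through a common $(\ell-1)$-set, and these all belong to $M$. This contradicts the maximum degree of $H$.

*Densities.* Choose $m$ uniformly from $[Z]$, where $\binom nk\le Z<\binom{n+1}k$. Up to total variation distance $o(1)$, the $m$-th set is a uniform $k$-subset of $[n]$. So the ratios $g_d/n$ converge jointly in distribution to the spacings between $k$ uniform points of $[0,1]$. Since $\gamma\le n$, the hypotheses hold with probability tending to $1$.

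The ratio of two such spacings is distributed as the ratio of two independent standard exponential variables. Hence, for $\ell=k-1$, we have $\Pr(s\ge i)\to1/(i+1)$. ∎

## 6. Proof of Theorem 4

### Part (a)

A family is standard exactly when its core is empty. Suppose $H\ne\emptyset$, and put $r=\ell-j$. Then $|H|\ge2$, so Theorem 1(b) gives all the stated conditions except $g_{k-1}\ge1$. By (7), $g_{k-1}=e_r(H)+\varphi_r(H)$. If $e_r(H)=0$, then Lemma 6 gives $\varphi_r(H)\ge1$. So that condition holds too.

Conversely, let $W=g_i+\dots+g_{k-1}$ satisfy the conditions. Increasing $i$ if necessary, assume $g_i\ge1$. Put $j=i-2$, $r=\ell-j$ and $n_a=c_a$ for $a\le j+1$.

We construct a core $E_0,\dots,E_{W-1}$ with $g_{j+d}$ members of size $d$ for $2\le d\le r$. Choose $E_0,\dots,E_{W-2}$ nested, with $E_0=\{v,p_0\}$ and $K_0=\{v\}$. Choose the last member, of size $r$, as follows.

* If $W=2$, take it disjoint from $E_0$. Then $q_{J_1}=y+xy$.
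* If $W\ge3$, take $(K_{W-2}\setminus\{v\})\cup\{p_0\}$ and add new vertices to reach size $r$. Then $q_{J_{W-1}}=y=y^{W-1}+x(y+\dots+y^{W-2})$.

This is a clutter with no common vertex, and it uses at most $r+W\le c_{j+1}$ vertices. All earlier members have $q_{J_a}=y^a$. The construction in Lemma 5 therefore gives $\varphi_d(H)=0$ for $d\le r$, and
$$\varphi_{r+1}(H)=\max\{1,W-2\}\le g_k.$$
By (7) and (10), there is an extremal family of size $m$ with this core. When $W=g_k+2$, it attains the bound in Theorem 1(b). ∎

### Part (b)

*Upper bound.* Let $G=M_{\le2}$. This is a graph with $e=g_2$ edges. Let $\Delta$ be its maximum degree, and put $a=e-\Delta$.

A colex family $C$ of size $m$ is defined by $g_d$ minimal non-faces of size $d$, for $2\le d\le k$. There are fewer than $n$ in total, and those of size $2$ form a star. Place $C$ on the support of $F$ so that this star contains $\Delta$ edges of $G$. Then
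$$|F\setminus C|\le a\binom{n-2}{k-2}+O_k(n^{k-2}).\tag{13}$$

We claim that $\varphi_3\ge a^2/2-O(a^{5/3})$. If $\Delta>a$, then (D2) and (6) give $\varphi_3\ge(\Delta-1)a\ge a^2$.

Otherwise $e\le2a$. The vertices of degree greater than $e^{2/3}$ span at most $2e^{2/3}$ edges. So $\sum_{uv\in G}\min(\deg u,\deg v)\le3e^{5/3}$, and hence
$$\sum_{uv\in G}(\deg u+\deg v)\le e\Delta+3e^{5/3}.$$
Thus $G$ has at least $(ea-3e^{5/3})/2$ pairs of disjoint edges. The claim follows from (D1) and (6).

By (6), $\varphi_{d+1}/2\ge(\varphi_d/2)^2$. By (9), $\varphi_k<n$. Therefore $(\varphi_3/2)^{2^{k-3}}<n/2$, and the claim gives
$$a\le(2+o(1))(n/2)^{2^{2-k}}.$$
Substituting this into (13) proves the upper bound.

*Lower bound.* Let $H$ be a matching with $a$ edges, so that $q_H=(1-x^2)^a$. We claim that, for $d\ge2$, $w_d$ is a polynomial in $a$ with leading term $2(a/2)^{2^{d-2}}$.

We have $w_1=0$ and $w_2=a$. For $d\ge3$, the term $\binom{w_{d-1}+1}2$ of (1) has the claimed leading term by induction. The other nonzero terms have degree $d/2$, or $2^{i-2}(d-i+1)$ with $2\le i\le d-2$. These degrees are smaller than $2^{d-2}$, which proves the claim.

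Take $a$ largest with $w_k\le n-k$. Then $a=(2+o(1))(n/2)^{2^{2-k}}=o(n)$. By Theorem 1, $F=I_k(H,[n])$ is extremal, with $c_1=n$ and $g_2=a$.

Let $C$ be a colex family of the same size. Its support has $n$ elements. If that support is not $[n]$, then $C$ misses a vertex of $F$. In this case $|F\setminus C|=\Omega_k(n^{k-1})$, which is more than enough.

Otherwise the pairs missing from $\partial_2C$ form a star with $a$ edges, at least $a-1$ of which are not in $H$. Extending one of these edges by $k-2$ vertices outside the star and the matching gives a member of $F\setminus C$. Hence
$$|F\setminus C|\ge(a-1)\binom{n-3a-1}{k-2},$$
which matches the upper bound. ∎

### Part (c)

*Upper bound.* There are fewer than $k$ choices for $j$, and $m$ determines the $n_i$. By Lemma 6 and (10), $|H|\le\varphi_k(M)+2$ and $|R|=g-\varphi_k(M)$. So $|H|+|R|\le g+2$.

Partition the ground set into $[N]$, the singletons $\{n_1\},\dots,\{n_j\}$, and the intervals between them. Permutations within these parts preserve the form of the template. We may therefore assume that all members of $H\cup R$ use only the first $k(g+2)$ elements of each part. Members of $H$ and of $R$ are distinguished by their sizes. Thus, given $j$, the isomorphism class is specified by at most $g+2$ sets from a fixed list of $O_k(g^k)$ sets. This gives at most $\exp((k-1)g\log g+O_k(g))$ classes.

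*Lower bound.* We may assume that $g$ is large. Let $T$ be the initial segment of length $m+g$, and put $v=\lfloor g/\log g\rfloor$. Since $v\le c_1-1$, we have $\binom{[v]}k\subseteq T$. For every $g$-element family $R\subseteq\binom{[v]}k$, the family $T\setminus R$ is extremal.

The family $T$ consists of all $k$-sets whose $(k-1)$-subsets all lie in $\partial_{k-1}(T\setminus R)$. So an isomorphism from $T\setminus R$ to $T\setminus R'$ preserves $T$ and carries $R$ to $R'$. The number of classes is therefore at least
$$\frac1{v!}\binom{\binom vk}{g}\ge\exp\big((k-1)g\log g-k\,g\log\log g-O_k(g)\big).\qquad∎$$
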